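# A short proof of Wirth's theorems on weakly damped waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the equation $u_{tt}-\Delta u+b(t)u_t=0$ with weak damping, Wirth proved a representation of solutions, an $L^p$–$L^q$ decay estimate and a modified scattering theorem. We derive all three from two short lemmas on ordinary differential equations. The proof uses no iterated diagonalisation, and the representation has no remainder. It also needs fewer derivatives of $b$.

## 1. Introduction

Consider the Cauchy problem

$$u_{tt}-\Delta u+b(t)u_t=0\quad\text{on }[1,\infty)\times\mathbb R^n,\qquad u(1)=u_1,\quad u_t(1)=u_2 .$$

Our $t$ is the $1+t$ of [W1]. We use $\partial_t$ in place of $-i\partial_t$, which only conjugates the matrices below by a constant unitary matrix. Put

$$\lambda(t)=\exp\Big(\tfrac12\int_1^t b\Big),\qquad \phi(t)=1+\int_1^t\lambda^{-2}.$$

Throughout, $\langle\rho\rangle=(1+\rho^2)^{1/2}$, $H^{r,p}=\langle D\rangle^{-r}L^p$, and

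$$1<p\le2,\qquad \tfrac1p+\tfrac1q=1,\qquad \theta=\tfrac1p-\tfrac1q,\qquad r=n\theta,\qquad \gamma=\tfrac{n-1}2\,\theta .$$

### Known results

Wirth [W1, W2] assumes:

- **(A1)** $b\ge0$.
- **(A2)$_\ell$** $b\in C^\ell$ and $|b^{(j)}(t)|\le C_jt^{-1-j}$ for $0\le j\le\ell$.
- **(A3)** $\limsup_{t\to\infty}tb(t)<1$.

He represents the propagator as a damped free wave with a symbol as amplitude [W1, Theorem 1.10]. He deduces the $H^{r,p}\to L^q$ decay rate $\lambda(t)^{-1}t^{-\gamma}$ [W1, Theorem 2.5], for which he needs $\ell=2\lceil n/2\rceil+1$. He also proves modified scattering [W1, Theorem 3.2].

The method was extended to systems in [RW] and to mass terms in [NW]. Damping beyond (A3) is treated in [NW] and [W3, §5.3]. The special case $b=\mu/t$ can be solved with Bessel functions [W0]. Elementary arguments for energy decay are given in [GG], and [MR] uses asymptotic integration to prove dispersive estimates for other hyperbolic equations.

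All proofs known to me of the $L^p$–$L^q$ estimate for general $b$ follow the scheme of [W1], of which [NW] is a compact version:

1. Diagonalise the system recursively, about $n/2$ times, in a hierarchy of symbol classes. The diagonaliser is invertible on a zone $t|\xi|\ge N$ with $N$ large.
2. Solve the resulting system by a Peano–Baker series. Each $\xi$-derivative loses a factor $t$, which the decay gained in step 1 must absorb.
3. Estimate all $\xi$-derivatives for $t|\xi|\le N$ by induction with Duhamel's formula, and then differentiate along the moving boundary $t=N/|\xi|$.

### The theorem

With $\rho=|\xi|$, the function $y=\hat u$ solves

$$y''+by'+\rho^2y=0. \tag{1}$$

Let $\Phi(t,\rho)$ be the matrix taking $(y,y')(1)$ to $(y,y')(t)$. For $\rho>0$, let $U(t,s,\rho)$ be the matrix taking $(\rho y,y')(s)$ to $(\rho y,y')(t)$.

Fix any $N>0$. Let $h(t,\rho)$ be any measurable weight with $h=\rho$ for $t\rho\ge N$ and $0\le h\le N/t$ otherwise. Define

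$$E_h(t,\rho)=\operatorname{diag}(h,1)\,\Phi(t,\rho)\operatorname{diag}(\langle\rho\rangle^{-1},1),\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

Thus $E_h(t,|D|)$ maps $(\langle D\rangle u_1,u_2)$ to $(h(t,|D|)u,u_t)$. The choice $h=\max(\rho,N/t)$ gives Wirth's micro-energy. The choice $h=\rho$ gives the energy operator, which we denote by $E$.

**Theorem.** *Let $m\ge0$ and assume* (A1) *and* (A2)$_{m+1}$.

**(a) Representation.** *There is a $C^m$ matrix $P(t,\rho)$, defined for $t\ge1$ and $\rho>0$, with $\det P=1$ and*

$$U(t,s,\rho)=\frac{\lambda(s)}{\lambda(t)}\,P(t,\rho)\,e^{(t-s)\rho J}\,P(s,\rho)^{-1}. \tag{2}$$

*For every $c>0$,*

$$t^j\rho^k\,\big\|\partial_t^j\partial_\rho^k(P^{\pm1}-I)\big\|\le \frac{C_c}{t\rho}\qquad(t\rho\ge c,\ \ j+k\le m). \tag{3}$$

*For the remaining parts assume also* (A3), *or merely*

$$\lambda(t)\phi(t)\le Ct. \tag{Z}$$

**(b) Factorisation.** *There is a matrix $W(\rho)$ with $\det W=\rho/\langle\rho\rangle$ such that, for all $t\ge1$ and $\rho>0$,*

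$$E(t,\rho)=\lambda(t)^{-1}P(t,\rho)\,e^{(t-1)\rho J}\,W(\rho),\qquad \|W^{(k)}(\rho)\|\le C\rho^{-k}\quad(k\le m). \tag{4}$$

**(c) Decay.** *If $m\ge\lfloor n/2\rfloor+1$, or if $p=2$, then*

$$\|E_h(t,|D|)\|_{H^{r,p}\to L^q}\le C\,\lambda(t)^{-1}\,t^{-\frac{n-1}2\left(\frac1p-\frac1q\right)}.$$

**(d) Modified scattering.** *As $t\to\infty$,*

$$\lambda(t)\,e^{-(t-1)|D|J}E(t,|D|)\to W(|D|)\quad\text{strongly on }L^2 .$$

*The limit is bounded and injective. Hence $\lambda(t)\|(\nabla u,u_t)(t)\|_2$ has a finite positive limit for all nonzero data in $H^1\times L^2$.*

Condition (Z) follows from (A3), and even from $\limsup tb<2$. Indeed, in that case $\lambda(t)/\lambda(s)\le C(t/s)^\nu$ for $s\le t$, with some $\nu<1$. Since $\lambda\ge1$,

$$\lambda(t)\phi(t)\le\lambda(t)+\int_1^t\frac{\lambda(t)}{\lambda(s)}\,ds\le Ct .$$

Condition (Z) is also necessary for (c) when $p=2$ and $h=\max(\rho,N/t)$, because the first row of $E_h(t,0)$ is $(N/t)(1,\phi(t)-1)$.

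### What is new

The contribution is the proof, which is contained in Sections 2 and 3.

- Steps 1 and 2 are replaced by one Volterra series, the same in every dimension. No derivative falls on an oscillating factor, so there is no loss to absorb.
- Step 3 is replaced by Gronwall's inequality and Cauchy's estimate. Since $W$ does not depend on time, it can be computed at a frozen time, and the zone boundary is never differentiated.

As a by-product, $m$ derivatives of the amplitude cost $m+1$ derivatives of $b$, against $2m+1$ in [W1]. The decay estimate needs $\lfloor n/2\rfloor+2$ derivatives instead of $2\lceil n/2\rceil+1$.

The idea is to treat time as the space variable of a one-dimensional scattering problem. The Liouville transform, Jost solutions and matching at an arbitrary point are classical. Rescaling and shifting a Volterra equation to obtain symbol bounds is known for Schrödinger operators; see [DS, §2], [CDST, Appendix B] and especially [DK, proof of Lemma 2.3]. Lemma 1 is a matrix version of that device and is proved in full.

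Section 4 is not needed for the Theorem. It translates the Theorem into the exact formulations of [W1], and shows that the normalisation of the data there needs a correction when $n\ge6$.

### Standard facts used

The following facts do not involve $b$. The proof in [W1] relies on them too.

**(M)** (Mikhlin–Hörmander; [S, Ch. IV, §3].) If $|a^{(k)}(\rho)|\le A\rho^{-k}$ for $k\le\lfloor n/2\rfloor+1$, then $a(|D|)$ has norm at most $CA$ on $L^q$ and on $H^{r,p}$.

**(H)** By the Hausdorff–Young and Hölder inequalities, $\|a(D)\|_{L^p\to L^q}\le C\|a\|_{L^{1/\theta}(\mathbb R^n)}$.

**(F)** (Free waves; [B, GV].) For $t\in\mathbb R$, $\|e^{it|D|}\|_{H^{r,p}\to L^q}\le C\langle t\rangle^{-\gamma}$.

Estimate (F) is often stated for frequencies $|\xi|\sim2^j$, where the $L^p\to L^q$ bound is $C2^{jr}(1+2^j|t|)^{-\gamma}$. This is at most $C\langle2^j\rangle^r\langle t\rangle^{-\gamma}$. The embeddings $L^p\subset\dot B^0_{p,2}$ and $\dot B^0_{q,2}\subset L^q$ then give the form above.

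## 2. Two lemmas

Put $\tau=t\rho$. For a matrix function $f$ of the independent variables $(\tau,\rho)$, define the pointwise quantity

$$[f]=\sum_{j+k\le m}\frac{\tau^j\rho^k}{j!\,k!}\,\|\partial_\tau^j\partial_\rho^kf\|,$$

where $\|\cdot\|$ is the operator norm. Leibniz' rule gives $[fg]\le[f][g]$.

The quantity $[f]$ is comparable to the sum of the norms of all derivatives of order at most $m$ in $(\log\tau,\log\rho)$. The passage to $(\log t,\log\rho)$ is linear. Hence **$[f]$ is comparable to the same expression formed in the variables $(t,\rho)$**, with constants depending only on $m$.

**Lemma 1.** *Let $\Omega=\{(\tau,\rho):\rho>0,\ \tau\ge\max(\rho,\tau_0)\}$ with $\tau_0\ge0$. Let $J$ be any constant skew-Hermitian matrix, and let $R\in C^m(\Omega)$ satisfy $[R]\le A\tau^{-2}$. Then the system $\partial_\tau Y=(J+R)Y$ has a fundamental matrix $Y=G(\tau,\rho)e^{\tau J}$ with*

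$$[G-I]\le e^{A/\tau}-1,\qquad \det G=\exp\Big(-\int_\tau^\infty\operatorname{tr}R(\sigma,\rho)\,d\sigma\Big).$$

*Proof.* Define

$$(\mathcal Tf)(\tau,\rho)=-\int_0^\infty e^{-\sigma J}f(\tau+\sigma,\rho)\,e^{\sigma J}\,d\sigma .$$

The exponentials are unitary and depend on neither $\tau$ nor $\rho$. If $[f]=O(\tau^{-2})$, we may differentiate under the integral. Since $\tau^j\le(\tau+\sigma)^j$, this gives

$$[\mathcal Tf](\tau,\rho)\le\int_\tau^\infty[f](\sigma,\rho)\,d\sigma. \tag{5}$$

Let $G_0=I$ and $G_{l+1}=\mathcal T(RG_l)$. By (5) and induction, $[G_l]\le(A/\tau)^l/l!$. So $G=\sum_lG_l$ converges locally in $C^m$, satisfies the stated bound, and solves

$$G=I+\mathcal T(RG). \tag{6}$$

For $Y=Ge^{\tau J}$, equation (6) reads

$$Y(\tau)=e^{\tau J}-\int_\tau^\infty e^{(\tau-\sigma)J}R(\sigma)Y(\sigma)\,d\sigma .$$

Hence $\partial_\tau Y=(J+R)Y$. Liouville's formula gives $\partial_\tau\det G=(\operatorname{tr}R)\det G$, and $\det G\to1$ as $\tau\to\infty$. ∎

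Equation (1) is linear and depends polynomially on $\rho$. Therefore $\Phi(t,z)$ is defined and entire for $z\in\mathbb C$.

**Lemma 2.** *Assume* (A1) *and* (Z). *For every $c>0$,*

$$\lambda(t)\,\big\|\operatorname{diag}(1/t,1)\,\Phi(t,z)\big\|\le C_c\qquad(z\in\mathbb C,\ \ t|z|\le c).$$

*Proof.* Let $y$ solve (1) with $\rho=z$ and $|y(1)|,|y'(1)|\le1$. Then $(\lambda^2y')'=-z^2\lambda^2y$. Since $\lambda$ is nondecreasing,

$$|y'(s)|\le\lambda(s)^{-2}+|z|^2\int_1^s|y|. \tag{7}$$

Integrating, we get $|y(s)|\le\phi(t)+|z|^2t\int_1^s|y|$ for $1\le s\le t$. By Gronwall's inequality, $|y|\le e^{c^2}\phi(t)$ on $[1,t]$. Then (7) gives

$$|y'(t)|\le\lambda(t)^{-2}+c^2e^{c^2}\phi(t)/t .$$

By (Z) and $\lambda\ge1$, it follows that $\lambda(t)\big(|y(t)|/t+|y'(t)|\big)\le C_c$. ∎

## 3. Proof of the Theorem

**(a)** If $y$ solves (1), then $v=\lambda y$ solves

$$v''+\rho^2v=Vv,\qquad V=\tfrac12b'+\tfrac14b^2 .$$

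Let $K=\begin{pmatrix}0&0\\1&0\end{pmatrix}$. The vector

$$X=\begin{pmatrix}\rho v\\v'\end{pmatrix}=\lambda\Big(I+\frac b{2\rho}K\Big)\begin{pmatrix}\rho y\\y'\end{pmatrix}$$

satisfies $\partial_\tau X=(J+R)X$ with $R=\rho^{-2}V(t)K$. Computing in the variables $(t,\rho)$, we see from (A2)$_{m+1}$ that

$$[R]\le A\tau^{-2},\qquad [b/\rho]\le C\tau^{-1}.$$

Take $G$ from Lemma 1 with $\tau_0=0$, and set

$$P=\Big(I-\frac b{2\rho}K\Big)G .$$

Since $K^2=0$, the matrix $\lambda^{-1}Pe^{t\rho J}$ is a fundamental matrix for $(\rho y,y')$. This is (2).

For $\tau\ge c$ we have $[P-I]\le C_c/\tau$. Also $\det P=1$, because $\operatorname{tr}R=0$. So $P^{-1}$ is the adjugate of the $2\times2$ matrix $P$ and satisfies the same bound. This proves (3).

**(b)** We have $E(t,\rho)=U(t,1,\rho)E(1,\rho)$ and $E(1,\rho)=\operatorname{diag}(\rho/\langle\rho\rangle,1)$. So (2) gives the identity in (4) and the value of $\det W$, with $W=P(1,\rho)^{-1}E(1,\rho)$. Solving that identity for $W$ shows that, **for every $s\ge1$**,

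$$W(\rho)=e^{-(s-1)\rho J}\cdot P(s,\rho)^{-1}\cdot\lambda(s)E(s,\rho). \tag{8}$$

Fix $\rho_0>0$. Choose $s=\max(1,1/\rho_0)$ and keep it fixed while differentiating in $\rho$. It suffices to show that each of the three factors has $k$-th derivative $O(\rho_0^{-k})$ at $\rho_0$ for $k\le m$, uniformly in $\rho_0$.

For the first factor this holds because $s-1\le1/\rho_0$. For the second it follows from (3), because $s\rho_0\ge1$.

If $\rho_0\ge1$, the third factor is $\operatorname{diag}(\rho/\langle\rho\rangle,1)$ and the bound is clear. If $\rho_0<1$, the third factor is the product of

$$\lambda(s)\operatorname{diag}(\rho,1)\,\Phi(s,\rho)$$

and $\operatorname{diag}(\langle\rho\rangle^{-1},1)$. The latter satisfies the bound. The former is entire in $\rho$, and by Lemma 2 it is uniformly bounded on the complex disc $|\rho|\le2/s=2\rho_0$. Cauchy's estimate on $|\rho-\rho_0|\le\rho_0$ gives the bound.

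**(c)** Let $\chi$ be smooth, with $\chi=1$ on $[0,N]$ and $\chi=0$ on $[2N,\infty)$. Since $E_h=E$ for $t\rho\ge N$, (4) gives

$$\lambda(t)E_h=\chi(t\rho)\,\lambda(t)E_h\;+\;\big((1-\chi(t\rho))P\big)\cdot e^{(t-1)\rho J}\cdot W. \tag{9}$$

The first term is uniformly bounded by Lemma 2, and it is supported in $|\xi|\le2N/t$. By (H), its $L^p\to L^q$ norm is at most $Ct^{-n\theta}\le Ct^{-\gamma}$. This suffices because $H^{r,p}\subset L^p$.

In the second term, the two outer factors satisfy the hypothesis of (M) uniformly in $t$, by (3) and (4). The entries of the middle factor are linear combinations of $e^{\pm i(t-1)\rho}$. So (F) bounds the $H^{r,p}\to L^q$ norm of this term by $Ct^{-\gamma}$. For $p=2$, Plancherel's theorem replaces (M), and $m=0$ suffices.

**(d)** By (9), $\lambda(t)E(t,\rho)$ is uniformly bounded. For each $\rho>0$, (3) and (4) give

$$\big\|\lambda(t)e^{-(t-1)\rho J}E(t,\rho)-W(\rho)\big\|\le\|P(t,\rho)-I\|\,\|W(\rho)\|\to0 .$$

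Dominated convergence and Plancherel's theorem give the strong limit. It is bounded by (4), and injective because $\det W(\rho)\ne0$ for $\rho>0$. The last assertion follows because $e^{t|D|J}$ is unitary. ∎

## 4. The formulations in [W1]

### 4.1 The representation theorem

Theorem 1.10 of [W1] is stated for an auxiliary, partially diagonalised system. It uses a basis in which $J=\operatorname{diag}(i,-i)$, as we do in this subsection. It writes the propagator of that system as

$$\frac{\lambda(s)}{\lambda(t)}\,e^{(t-s)\rho J}\,\mathcal Q_k(t,s,\rho)$$

and bounds $k-1$ frequency derivatives of $\mathcal Q_k$. Part (a) says that, with $P$ as the diagonaliser, this holds with $\mathcal Q_k=I$.

Lemma 1 also gives the statement for every system of the form considered there. After removing the factor $\lambda(s)/\lambda(t)$, such a system reads

$$\partial_\tau Y=(J+F+B)Y,\qquad F\text{ diagonal},\quad[F]\lesssim\tau^{-2},\quad[B]\lesssim\tau^{-k-1},$$

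on $\tau\ge N$, with $m=k-1$. In Wirth's notation, $\rho F=i(F_{k-1}-\frac{ib}2I)$ and $\rho B=iR_k$.

Lemma 1 yields $G$ with $[G]$ bounded and $|\det G|$ bounded below. Hence $[G^{-1}]$ is bounded. Split $G=G^d+G^o$ into its diagonal and off-diagonal parts. By (6),

$$G^o=\mathcal T\big(FG^o+(BG)^o\big).$$

So (5) improves a bound $[G^o]\lesssim\tau^{-j}$ to $[G^o]\lesssim\tau^{-j-1}$ as long as $j<k$. Thus $[G^o]\lesssim\tau^{-k}$. Now

$$\mathcal Q_k=\Big(G^d(t\rho,\rho)+G^o(t\rho,\rho)\,e^{2(t-s)\rho J}\Big)\,G(s\rho,\rho)^{-1}.$$

Let $t\ge s\ge\max(1,N/\rho)$. (The order $t\ge s$ is implicit in [W1] and explicit in [NW].) Each $\rho$-derivative of the exponential costs at most $2t=2\tau/\rho$, and $G^o$ absorbs the powers of $\tau$. This proves the case $l=0$ of Wirth's bound

$$\|\partial_s^l\partial_\rho^j\mathcal Q_k\|\lesssim\rho^{\,l-j}\qquad(j\le k-1).$$

The cases $l\ge1$ follow inductively from

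$$\partial_s\mathcal Q_k=\rho J\mathcal Q_k-\rho\,\mathcal Q_k\,(J+F+B)(s\rho,\rho)$$

and $1/s\le\rho/N$. The induction runs as far as the symbol bounds on the time derivatives of $F$ and $B$ are available, so it gives every $l$ under (A2)$_\infty$.

### 4.2 The decay theorem

Theorem 2.5 of [W1] normalises the first datum by $h(1,\rho)$ instead of $\langle\rho\rangle$. Its multiplier is therefore

$$\mathcal E=E_h\operatorname{diag}(\kappa,1),\qquad\kappa(\rho)=\langle\rho\rangle/h(1,\rho).$$

If $h$ passes from $N/t$ to $\rho$ by a smooth cutoff, as in [NW], then $\kappa$ satisfies (M). In that case (c) gives the estimate for $\mathcal E$ for all $n$ and $p$.

The text of [W1] uses characteristic functions, so $h(1,\rho)=\max(\rho,N)$ has a corner. With this normalisation, **the estimate holds if $\gamma\le2$, and it fails for $\gamma>2$ even when $b=0$**. The second case occurs only for $n\ge6$.

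*The case $\gamma\le2$.* Since $\kappa$ is bounded, (9) shows that it suffices to prove (F) for $e^{it|D|}\kappa(|D|)$. Write $\kappa=\kappa_0+\kappa_1$, where $\kappa_0$ satisfies (M) and $\kappa_1$ is continuous, piecewise smooth and compactly supported in $(0,\infty)$. Then

$$\kappa_1(\rho)=\int_{\mathbb R} g(\sigma)e^{i\sigma\rho}\,d\sigma,\qquad |g(\sigma)|\lesssim\langle\sigma\rangle^{-2}.$$

By (F), the norm of $e^{it|D|}\kappa_1(|D|)$ is at most

$$C\int_{\mathbb R}\langle\sigma\rangle^{-2}\langle t+\sigma\rangle^{-\gamma}\,d\sigma\lesssim\langle t\rangle^{-\gamma}.$$

For the last step, the integrand is $\lesssim\langle t\rangle^{-\gamma}\langle\sigma\rangle^{-2}$ where $|t+\sigma|\ge|t|/2$. Elsewhere it is $\lesssim\langle t\rangle^{-\gamma}\langle t+\sigma\rangle^{-2}$, because $\gamma\le2$.

*The case $\gamma>2$.* For $b=0$, the lower left entry of $\mathcal E$ is $-\min(\rho/N,1)\sin(T\rho)$, where $T=t-1$. Take $f$ with $\hat f\in C_c^\infty(\mathbb R^n\setminus\{0\})$ radial and nonzero on $|\xi|=N$. Applying this entry to $f$ and pairing with $f$ gives $\int a(\rho)\sin(T\rho)\,d\rho$. Here $a$ is continuous, compactly supported and piecewise smooth, and $a'$ has a single jump $c_0\ne0$, at $N$. Integration by parts gives

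$$\int a(\rho)\sin(T\rho)\,d\rho=-c_0T^{-2}\sin(NT)+O(T^{-3}),$$

which is not $O(T^{-\gamma})$.

This defect concerns only the normalisation of the data. Part (c) allows the weight $\max(\rho,N/t)$ on the solution in every dimension.

### 4.3 The scattering theorem

Part (d) is Theorem 3.2 of [W1], with $\mathbb E_0$ the unitary free group and $W_+=W$. Wirth's formula for $W_+$ corresponds to (8) at the zone boundary $s=\max(1,N/\rho)$. Indeed, in the eigenbasis of $J$, his factor $\mathcal Q_k(\infty,s)N_k(s)^{-1}$ equals $P(s)^{-1}$. Both are the limit of

$$\frac{\lambda(t)}{\lambda(s)}\,e^{-(t-s)\rho J}\,U(t,s,\rho)$$

as $t\to\infty$, since $P(t)$ and his diagonaliser $N_k(t)$ tend to $I$.
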